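# Thermodynamically consistent numerical solver of arbitrary order for time-dependent Kramers and Smoluchowski equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite Markov chains that solve time-dependent Fokker–Planck equations for underdamped, overdamped and mixed dynamics to any prescribed order $k$. The forces may be non-conservative, and the friction and diffusion tensors may depend on position and time. On every mesh, the chains preserve positivity and normalization and obey local detailed balance with velocity reversal. The second law, the Crooks and Jarzynski relations, and the Gibbs state therefore carry no discretization error. Apart from rare velocity flips, each transition is a short phase-space path and produces exactly the entropy that the continuous theory assigns to it. We prove that moment generating functions and, for periodic driving, large deviation functions converge as $\tau^k$ in the time step $\tau$. As an example, we derive a closed-form second-order solver for a driven inertial particle.

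## I. Introduction

A small system in contact with a heat bath exchanges energy with it at random. Work, heat and particle currents then fluctuate, and their distributions follow from a Fokker–Planck equation (FPE) [1,2]. These distributions obey exact identities rooted in microscopic reversibility. They can rarely be found analytically, and a numerical solver that violates the identities reports dissipation that the physical system does not have.

Holubec, Kroy and Steffenoni [3] avoided this problem with their matrix numerical method (MNM). It replaces the FPE by a Master equation that satisfies local detailed balance on any mesh, and it yields moment generating functions (MGFs) and large deviation functions (LDFs) from tilted matrices. The MNM is of second order in space and first order in time, and its balanced version requires position-independent diffusion coefficients. It is also restricted to overdamped motion. The underdamped case was left open in Ref. [3], which suggested path integrals and lattice Boltzmann ideas as possible routes.

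Other methods have some of the desired properties. Balanced overdamped schemes go back to Refs. [4,5]. They now cover state-dependent mobilities, with errors of first order in time and second order in space [6]. Positive, dissipative schemes of second order in time [7] or fourth order in space [8] are also known, the latter under mesh restrictions. Lattice Boltzmann and Hermite solvers of the Kramers equation [9] are not Markov chains. Langevin splitting integrators obey fluctuation theorems once an artificial "shadow work" is included [10]. Their Metropolized versions remove it [11], but they have a continuous state space and are built on second-order splittings. Cubature on Wiener space [12] and related path-integral approximations [13] reach any order, and moment matching has been carried out on lattices [14], but without local detailed balance for driven dynamics.

In this paper we obtain inertia, arbitrary order and exact local detailed balance in a single finite chain. To our knowledge, this has not been done before. We first match the iterated integrals of the process with finitely many lattice paths, following the idea of Ref. [12]. We then average the path weights with those of the time-reversed process, which enforces local detailed balance without lowering the order. Result 1 gives the thermodynamic identities on every mesh. Results 2 and 3 bound the errors of MGFs and LDFs. Eigenvalue estimates of the latter type were proved in Ref. [15] for time discretizations of overdamped dynamics on a torus.

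At the end of the paper, we work out an explicit solver for a driven inertial particle. All results are analytical, and no numerical tests are reported.

## II. Principles of the method

We set Boltzmann's constant and the masses to one. The state is $z=(x,v,y)$, with inertial coordinates $x\in\mathbb T^d$, velocities $v\in\mathbb R^d$, and overdamped coordinates $y\in\mathbb T^{d'}$, where $\mathbb T=\mathbb R/\mathbb Z$. Either $d$ or $d'$ may vanish. The FPE reads

$$
\partial_t\rho=-v\cdot\nabla_x\rho+\nabla_v\cdot(D_v\nabla_v+\Gamma v-F)\rho+\nabla_y\cdot(D_y\nabla_y-G)\rho .\tag{1}
$$

All coefficients are smooth functions of $(x,y,t)$ with bounded derivatives. The symmetric matrix $D=D_v\oplus D_y$ satisfies $0<D_-\le D\le D_+$, and $v\cdot\Gamma v\ge\gamma_0|v|^2$ with $\gamma_0>0$. The noise acts on $q=(v,y)\in\mathbb R^n$, $n=d+d'$. We write $\nabla=\nabla_q$ and $b=(F-\Gamma v,G)$.

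The observables are Stratonovich integrals

$$
A=\int\big(a_0\,\mathrm dt+a\circ\mathrm dq\big),\tag{2}
$$

whose coefficients are polynomials in $v$ and smooth in $(x,y,t)$, with bounded derivatives in these variables. The entropy delivered to the environment is the observable [2,16]

$$
S=\int\sigma\circ(\mathrm dq-b_r\,\mathrm dt),\qquad \sigma=D^{-1}(-\Gamma v,\,G),\quad b_r=(F,0).\tag{3}
$$

For $D_v=T\Gamma$, its inertial part is $\int v\circ(F\,\mathrm dt-\mathrm dv)/T$, the dissipated heat divided by the temperature. The general equation of Ref. [3] is the case $d=0$, $G_i=\mu_iF_i-\partial_iD_i$. The obstruction found in Appendix A of that paper concerns an entropy without the contribution of $\partial_iD_i$, so it does not apply to Eq. (3).

Averages weighted by $e^A$ evolve with the tilted backward generator

$$
L^A=v\cdot\nabla_x+a_0+b_r\cdot(\nabla+a)+(\nabla+a+\sigma)\cdot D(\nabla+a).\tag{4}
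$$

Let $\theta$ reverse $v$. A star denotes the reversed protocol, whose coefficients at time $-t$ are the original ones at time $t$. The reverse of a path $z(t)$ is $\theta z(-t)$, and its entropy is $S^\star=-S$. Let $\bar A$ take the same value on the reversed path as $A$ on the original one. Its coefficients are $(a_0,a_v,-a_y)$, evaluated at $(\theta z,-t)$. Substitution into Eq. (4) gives

$$
\theta L^{\star\,\bar A-S^\star}_{-t}\theta=-v\cdot\nabla_x+a_0-b_r\cdot(\nabla-a)+(\nabla-a)\cdot D(\nabla-a-\sigma).
$$

Since $\nabla\cdot b_r=0$, the adjoint of this expression is Eq. (4):

$$
L^A_t=\theta\big(L^{\star\,\bar A-S^\star}_{-t}\big)^\dagger\theta .\tag{5}
$$

This is the known continuum form of local detailed balance [16].

### A. Phase-space discretization scheme

We take the duration, or period, of the protocol as the unit of time. For an integer $N\ge2$, let $\epsilon=1/N$ and $\tau=\epsilon^2$. The lattice is defined by

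$$
\Delta_v=\Delta_y=\epsilon/N_0,\qquad \Delta_x=\epsilon^3/N_0,\qquad |v|\le v_N=1+\ln N,
$$

where $N_0$ is a fixed integer.

A *shape* is a continuous, piecewise linear curve $\omega=(\omega_v,\omega_y):[0,1]\to\mathbb R^n$ with $\omega(0)=0$. We require the components of $\omega(1)$ and $\int_0^1\omega_v$ to lie in $\mathbb Z/N_0$. A site $z$ and a shape define a *path channel* $c$:

$$
q(t+\tau u)=q+\epsilon\,\omega(u),\qquad x(t+\tau u)=x+\tau uv+\epsilon^3\!\int_0^u\omega_v,\qquad 0\le u\le1.\tag{6}
$$

This path obeys $\dot x=v$ exactly. Its end point $z'$ is a lattice site unless $|v'|>v_N$. We denote by $A(c)$ and $S(c)$ the integrals (2) and (3) along it.

The reversed channel $c^\star$ starts at $\theta z'$ and has the shape $\omega^\star(u)=\theta[\omega(1-u)-\omega(1)]$. We use a finite set $\Omega$ of shapes that is closed under this reversal.

Each site also has one *flip channel* $z\to\theta z$. Its reverse is the flip channel at the same site in the reversed step.

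### B. Thermodynamic consistency

We seek non-negative, normalized channel probabilities such that

$$
P(c)=e^{S(c)}P^\star(c^\star)\tag{7}
$$

holds on every channel. The substance of this condition is that, on path channels, $S(c)$ is prescribed by Eq. (3). Several channels may join the same two sites. They represent the fluctuations of heat and work that remain when the end points are fixed.

## III. Implementation of the method

Fix the desired order $k\ge1$ and put $m=2k+4$. The symbol $\simeq$ denotes equality of Taylor series in $\epsilon$.

### A. Transition weights

For a word $\mathbf i=(i_1,\dots,i_j)$ in the letters $0,\dots,n$, define

$$
I_{\mathbf i}(\omega)=\int_{0<u_1<\dots<u_j<1}\mathrm d\omega^{i_1}(u_1)\cdots\mathrm d\omega^{i_j}(u_j),\qquad \omega^0(u)=u,\quad I_\emptyset=1.
$$

Let $\|\mathbf i\|$ be the length of the word plus its number of zeros. Put $Y_0=\partial_t+v\cdot\nabla_x+a_0$, $Y_i=\partial_{q_i}+a_i$, and $Y_{\mathbf i}=Y_{i_1}\cdots Y_{i_j}$. Repeated use of the chain rule along the path (6) gives

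$$
e^{A(c)}\phi(z',t+\tau)\simeq\sum_{\mathbf i}\epsilon^{\|\mathbf i\|}I_{\mathbf i}(\omega)\,Y_{\mathbf i}\phi(z,t)\tag{8}
$$

for every smooth function $\phi$.

The exact propagator has an expansion of the same form. Following the idea of the expected signature [17], introduce non-commuting symbols $e_0$ and $e=(e_1,\dots,e_n)$, acting by left multiplication, and set

$$
\hat L=\partial_t+v\cdot\nabla_x+e_0+b\cdot(\nabla+e)+(\nabla+e)\cdot D(\nabla+e).
$$

Define coefficients $\mu_{\mathbf i}$ by the formal series

$$
e^{\tau\hat L}1=\sum_{\mathbf i}\epsilon^{\|\mathbf i\|}\mu_{\mathbf i}\,e_{\mathbf i},\qquad \mu_{\mathbf i}=\sum_{j\ge0}\epsilon^j\mu^{(j)}_{\mathbf i}(z,t).\tag{9}
$$

Negative powers of $\epsilon$ do not occur, because each factor $\hat L$ raises $\|\mathbf i\|$ by at most two. Each $\mu_{\mathbf i}^{(j)}$ is obtained by finitely many differentiations and is a polynomial in $v$. The leading coefficients $\mu^{(0)}$ are those of $\exp(e_0+e\cdot De)$. They are the mean iterated integrals of a Brownian motion $B_D$ with covariance $2D$.

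Now consider the map $\Pi:\sum h_{\mathbf i}e_{\mathbf i}\mapsto\sum h_{\mathbf i}Y_{\mathbf i}\phi$. The Leibniz rule gives $Y_i\Pi=\Pi(\partial_{q_i}+e_i)$ and $Y_0\Pi=\Pi(\partial_t+v\cdot\nabla_x+e_0)$. Hence $(\partial_t+L^A)\Pi=\Pi\hat L$, and

$$
e^{\tau(\partial_t+L^A)}\phi\simeq\sum_{\mathbf i}\epsilon^{\|\mathbf i\|}\mu_{\mathbf i}\,Y_{\mathbf i}\phi .\tag{10}
$$

In Appendix A we construct $\Omega$ and $N_0$, depending only on $m,d,d',D_\pm$, together with solutions of the linear equations

$$
\sum_{\omega\in\Omega}g^{(j)}_\omega I_{\mathbf i}(\omega)=\mu^{(j)}_{\mathbf i},\qquad j<m,\quad\|\mathbf i\|<m .\tag{11}
$$

The leading weights $g_\omega^{(0)}$ are smooth functions of $D$, bounded below by a constant $g_->0$. The others are linear in $\mu^{(j)}$. Put $g(c)=\sum_{j<m}\epsilon^jg^{(j)}_\omega(z,t)$. Equations (8), (10) and (11) give, for every observable,

$$
K^A_g\phi:=\sum_{\omega\in\Omega}g(c)\,e^{A(c)}\phi(z',t+\tau)\simeq e^{\tau(\partial_t+L^A)}\phi\pmod{\epsilon^m}.\tag{12}
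$$

### B. Enforcing local detailed balance

Let $g^\star$ be built in the same way for the reversed protocol, and define

$$
R(c)=\tfrac12\big[g(c)+e^{S(c)}g^\star(c^\star)\big].\tag{13}
$$

This is a pathwise analogue of additive reversibilization [18]. Since $S^\star(c^\star)=-S(c)$, we have $R(c)=e^{S(c)}R^\star(c^\star)$ identically.

We claim that *Eq. (12) remains true with $R$ in place of $g$*. It suffices to treat $\tilde g(c)=e^{S(c)}g^\star(c^\star)$ and time-independent functions $\phi$. The right-hand side of Eq. (12) is then the formal time-ordered exponential $\mathcal U^A$ of $L^A$ over the step.

Regard the operators as acting on the continuous phase space. For fixed $\omega$, the map $z\mapsto\theta z'$ is affine and preserves volume. For smooth, compactly supported $\phi$ and $\varphi$, change variables to $\theta z'$ and relabel $\omega$ as $\omega^\star$. This gives the exact identity

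$$
\int\varphi\,K^A_{\tilde g}\phi\,\mathrm dz=\int(\theta\phi)\,K^{\bar A-S^\star}_{g^\star}(\theta\varphi)\,\mathrm dz .
$$

Both sides are smooth in $\epsilon$, and their Taylor coefficients are given by differential operators. Equation (12) for the reversed protocol therefore yields

$$
K^A_{\tilde g}\simeq\theta\big(\mathcal U^{\star\,\bar A-S^\star}\big)^\dagger\theta\pmod{\epsilon^m}.
$$

Taking the adjoint reverses the time ordering. By Eq. (5), the right-hand side equals $\mathcal U^A$, which proves the claim.

### C. Normalization and boundary conditions

The weights $R$ are only approximately normalized, and they may be negative on a coarse mesh. Let $R_+=\max(R,0)$. Discard the set $\mathcal X(z)$ of channels from $z$ that end at $|v'|>v_N$, and let $Z(z)$ be the sum of $R_+$ over the remaining ones. With $\eta=\tau^{k+1}$, define

$$
P(c)=\frac{(1-\eta)\,R_+(c)}{\max\{1,\;Z(z),\;Z^\star(\theta z')\}} .\tag{14}
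$$

As in Metropolized Langevin integrators [11], the unused probability goes to the flip:

$$
P_\theta(z)=1-\sum_cP(c),\qquad S_\theta(z)=\ln\frac{P_\theta(z)}{P^\star_\theta(z)} .\tag{15}
$$

We call the dynamics *isothermal* if $D_v=T\Gamma$ with constant $T$. We then write $(F,\,TD_y^{-1}G)=-\nabla_{x,y}U+f$ and $E=|v|^2/2+U$. On a path channel, the chain rule gives the first law

$$
\Delta E=W-TS,\qquad W=\int\big[\partial_tU\,\mathrm dt+f\cdot(\mathrm dx,\mathrm dy)\big].
$$

On a flip, we define $W=\Delta E+TS_\theta$.

**Result 1.** *For every $N\ge2$, Eqs. (14) and (15) define a Markov chain that obeys Eq. (7) on all channels. The flip entropy vanishes in every step during which the protocol is constant. The mean total entropy production is non-negative. For isothermal dynamics, every trajectory $\mathbf c$ from $z$ at time $0$ to $z'$ at time $1$ satisfies*

$$
\pi_0(z)\,P(\mathbf c)=e^{(W-\Delta\mathcal F)/T}\,\pi_1(\theta z')\,P^\star(\mathbf c^\star),\tag{16}
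$$

*where $\pi_t=e^{(\mathcal F_t-E)/T}$ is the normalized lattice Gibbs distribution. For constant coefficients and $f=0$, this distribution is stationary.*

*Proof.* The denominator in Eq. (14) is at least $Z(z)$, so $P_\theta\ge\eta>0$. It is the same for $c$ and $c^\star$, so Eq. (7) is inherited from $R$. On flips, Eq. (7) holds by Eq. (15). For a constant protocol $P^\star=P$, and thus $S_\theta=0$.

Multiplying Eq. (7) along a trajectory gives $P(\mathbf c)=e^{S}P^\star(\mathbf c^\star)$. If $p_0$ and $p_1$ are the initial and final distributions, then $S_{\rm tot}=S+\ln p_0(z)-\ln p_1(z')$ obeys $\langle e^{-S_{\rm tot}}\rangle\le1$. Jensen's inequality gives $\langle S_{\rm tot}\rangle\ge0$. Inserting the first law gives the Crooks relation (16), and summing it gives Jarzynski's equality [19]. Without driving, $W=0$. Summing the one-step version of Eq. (16) over the channels that end at $z'$ then proves stationarity. ∎

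Next we estimate the effect of the normalization on fine meshes. From now on $N$ is large, and constants do not depend on $N$. We write $O_v(\epsilon^j)$ for a term bounded by $C\epsilon^j(1+|v|)^p$ with some fixed $p$. On the lattice, such a term is $o(\epsilon^{j-1})$.

In particular, $A(c)$ and $S(c)$ are $O_v(\epsilon)=o(1)$. By Taylor's theorem, Eq. (12) for $R$ thus holds with a remainder $O_v(\epsilon^m)$ times local bounds on finitely many derivatives of $\phi$. Moreover,

$$
R(c)=\tfrac12\big(g^{(0)}_\omega+g^{(0)}_{\omega^\star}\big)+O_v(\epsilon)\ge g_-/2,\qquad \sum_{\omega\in\Omega} R(c)=1+O_v(\epsilon^m).
$$

The denominator in Eq. (14) is therefore $1+O_v(\epsilon^m)$, and

$$
P(c)=R(c)\big[1-\eta+O_v(\epsilon^m)\big],\qquad P_\theta=\eta+(1-\eta)\sum_{c\in\mathcal X(z)}R(c)+O_v(\epsilon^m).\tag{17}
$$

It follows that $S_\theta=O_v(\tau)$ for arbitrary protocols. If $\mathcal X(z)$ is empty, this is immediate from $\epsilon^m=\eta\tau$. Otherwise $P_\theta\ge g_-/4$, and the same shapes are discarded in the forward and reversed steps. Their weights differ by $O_v(\tau)$, because every time derivative in the expansion of $R$ carries a factor $\tau$.

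## IV. Functionals defined along the stochastic process

We call an observable *admissible* if it meets three conditions:

1. The vector $a$ is affine in $v$, and $a_0$ is at most quadratic in $v$.
2. The linear coefficient of $a$ and the quadratic coefficient of $a_0$ are bounded by a constant $\delta>0$. This constant, fixed below, depends only on the dynamics and on $\Omega$.
3. Its values on flips satisfy $|A_\theta|\le C\epsilon$. The choices $0$, $S_\theta$ and $\Delta E+TS_\theta$ all qualify.

Every real multiple of the work, of a particle current, or of any observable of a purely overdamped system is admissible. For the heat and entropy of inertial particles, sufficiently small multiples are admissible. Some restriction of this kind is natural, since heat MGFs can diverge [20].

The tilted matrix of one step acts as $P^A\phi(z)=\sum_cP(c)e^{A(c)}\phi(z')$, with the flip included in the sum.

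### A. Stability

For $-1\le t\le1$, define

$$
\Psi_t(v)=e^{\kappa_t|v|^2},\qquad \kappa_t=\frac{\gamma_0}{8D_+}\,e^{\gamma_0(t-1)} .\tag{18}
$$

For $d=0$, this is the constant $1$. For $p\in\{\tfrac12,1\}$, Eq. (4) gives

$$
\frac{(\partial_t+L^A)\Psi_t^p}{\Psi_t^p}\le\big(-p\gamma_0\kappa_t+4p^2\kappa_t^2D_++C_0\delta\big)|v|^2+C(1+|v|),
$$

with $C_0$ independent of $A$. The first two terms in the bracket sum to at most $-p\gamma_0\kappa_t/2$. We choose $\delta$ so small that

$$
(\partial_t+L^A)\Psi^p_t\le C\Psi_t^p\tag{19}
$$

holds for both $A$ and $2A$.

To transfer this bound to the chain, we use Eq. (17) in the form

$$
P^A\phi=K_R^A\phi+\sum_{c\in\mathcal X(z)}R(c)\big[e^{A_\theta}\phi(\theta z)-e^{A(c)}\phi(z')\big]+O_v(\tau^{k+1})\max|\phi| .\tag{20}
$$

Here $\phi$ is evaluated at time $t+\tau$, and the maximum is over $\theta z$ and the end points $z'$.

Take $\phi=\Psi$. By Eqs. (12) and (19), the first and last terms together are at most $(1+C\tau)\Psi_t$. It remains to show that the sum is not positive.

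Since $e^r\ge1+r$, each bracket divided by $\Psi_{t+\tau}(v)$ is at most

$$
C\epsilon+C_\Omega\,\delta\,\epsilon v_N-\kappa_{t+\tau}\big(|v'|^2-|v|^2\big),
$$

where $C_\Omega$ does not depend on $A$. Every discarded channel has $|v'|>|v|$.

Under the weights $g^{(0)}$, the vector $\omega_v(1)$ has mean zero and covariance $2D_v$. Hence there is $c_1>0$ such that, for every $v$, some shape has $v\cdot\omega_v(1)\ge c_1|v|$. If $\mathcal X(z)$ is not empty, then $|v|\ge v_N/2$, and $\mathcal X(z)$ contains the channel with the largest $|v'|$. That channel has $|v'|^2-|v|^2\ge c_1\epsilon v_N$ and weight at least $g_-/2$. The total weight is at most $2$, so the sum is at most

$$
\epsilon\,\Psi_{t+\tau}\big[2C+(2C_\Omega\delta-\kappa_0c_1g_-/2)\,v_N\big].
$$

After reducing $\delta$ if necessary, this is negative for large $N$. Thus, on the whole lattice and for all steps in $[0,1]$,

$$
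P^A\Psi_{t+\tau}\le(1+C\tau)\Psi_t .\tag{21}
$$

### B. Moment generating functions

Let $\mathcal B$ be the Banach space of continuous functions with $\phi/\Psi_1^{1/2}\to0$ at infinity, with norm $\sup|\phi|/\Psi_1^{1/2}$. A *test function* is a smooth function that lies in $\mathcal B$ together with all its derivatives. Polynomials in $v$ with smooth periodic coefficients are examples.

Define $\chi(z,t)=\langle e^A\phi(z(1))\rangle$ for the diffusion started from $z$ at time $t$. Let $\chi_N(z)$ be the same average for the chain started at time $0$. It is obtained by applying $N^2$ tilted matrices to $\phi$.

**Result 2.** *For every admissible observable and every test function,*

$$
|\chi_N(z)-\chi(z,0)|\le C\tau^k\,\Psi_0(v)\tag{22}
$$

*at all lattice sites. In particular, for $\phi=1$ and $A\to-sA$, the MGF converges at order $k$, uniformly on compact intervals of admissible $s$.*

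*Proof.* Appendix B shows that $(\partial_t+L^A)\chi=0$ and that all derivatives obey

$$
|\partial^\beta\chi|\le C_\beta(1+|v|)^{p_\beta}\,\Psi_t^{1/2},\qquad0\le t\le1 .\tag{23}
$$

Equation (12) then gives $K_R^A\chi=\chi(z,t)+O_v(\epsilon^m)\Psi_t^{1/2}$. The sum in Eq. (20) is $O(\Psi_t^{1/2})$. It occurs only for $|v|\ge v_N/2$, where $\Psi_t^{-1/2}\le e^{-\kappa_0v_N^2/8}$ is smaller than any power of $\tau$. Absorbing the polynomial factors into $\Psi_t^{1/2}$, we obtain

$$
|P^A\chi(\cdot,t+\tau)-\chi(\cdot,t)|\le C\tau^{k+1}\Psi_t .
$$

As in the usual weak-error argument [21], the global error is the sum of $1/\tau$ such local errors, each propagated by the preceding tilted matrices. These matrices are non-negative and obey Eq. (21), which gives Eq. (22). ∎

The same estimates give $P_\theta\le C\tau^{k+1}\Psi_t$. By Eq. (21), a trajectory of unit duration contains a flip with probability at most $C\tau^k\Psi_0$.

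Result 2 also controls the probability density. Let $\Delta$ be the cell volume, and take $p_0=\Delta\,\rho(\cdot,0)$. By Eq. (7), $p_1(z)/\Delta$ is the average of $e^{-S^\star}\theta\rho(\cdot,0)$ over the reversed chain started at $\theta z$. By Eq. (5), $\rho(z,1)$ is the corresponding continuum average. For $d=0$ and smooth initial data, Result 2 therefore gives

$$
\max_z|p_1(z)/\Delta-\rho(z,1)|\le C\tau^k .
$$

The same bound holds for isothermal inertial dynamics if $e^{E/T}\rho(\cdot,0)$ is a test function. To see this, write $-S^\star=(\Delta E-W^\star)/T$, apply Result 2 to $-W^\star/T$, and use $\kappa_t\le1/(8T)$.

### C. Large deviation functions

Now let the protocol and the observable, including its flip values, have period one. Let $M$ and $M_N$ be the exact and discrete one-period propagators tilted by $-sA$. Denote by $\lambda_N(s)$ the logarithm of the Perron eigenvalue of the matrix $M_N$.

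**Result 3.** *Let $s$ range over a compact interval on which $-sA$ is admissible. The scaled cumulant generating function $\lambda(s)=\lim_{j\to\infty}j^{-1}\ln M^j1(z)$ exists, is independent of $z$, and satisfies*

$$
\sup_s|\lambda_N(s)-\lambda(s)|\le C\tau^k .\tag{24}
$$

*Proof.* Appendix B provides a test function $\psi>0$ and a number $\alpha>0$ with $M\psi=\alpha\psi$, with bounds uniform in $s$. Equation (21) gives $M_N\Psi_1\le C\Psi_0$. The ratio $\Psi_0/\Psi_1$ vanishes at large $|v|$, and $\psi$ is bounded below on compact sets. Together with Result 2, this gives

$$
|M_N\psi-\alpha\psi|\le C_1\tau^k\Psi_1,\qquad M_N\Psi_1\le\tfrac14\alpha\Psi_1+C_2\psi .\tag{25}
$$

Put $\zeta=4C_1\tau^k/\alpha$ and $\psi_\pm=\psi\pm\zeta\Psi_1$. If $C_2\zeta\le\alpha/2$, then Eq. (25) implies

$$
M_N\psi_+\le(\alpha+C_2\zeta)\psi_+,\qquad M_N\psi_-\ge(\alpha-C_2\zeta)\psi_- .
$$

Both inequalities can be iterated, since $M_N$ is non-negative. The function $\psi_+$ is positive everywhere, and $\psi_-$ is positive at some site for large $N$. Hence the Perron eigenvalue lies within $C_2\zeta$ of $\alpha$.

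By Eq. (19), the two inequalities also hold for $M$, with any small $\zeta>0$. We have $\psi_+\ge\zeta$, while $\psi_-$ is bounded above and is positive at any given $z$ for small $\zeta$. Comparing $\psi_\pm$ with the function $1$ and letting $\zeta\to0$ yields $\lambda=\ln\alpha$. ∎

Where $\lambda$ is differentiable, the LDF follows from the Legendre–Fenchel transform $J(\xi)=\inf_s[\lambda(s)+s\xi]$ [22]. Suppose that the bracket is larger at both ends of the interval than at some interior point. Since $\lambda$ and $\lambda_N$ are convex, both infima are then attained inside the interval for large $N$. Equation (24) gives $|J_N(\xi)-J(\xi)|\le C\tau^k$.

## V. Discretization and efficiency

The lattice has $O(N^{4d+d'}\ln^dN)$ sites, each with at most $|\Omega|+1$ channels. No matrix exponential or linear solve is needed to advance it. One period takes $N^2$ sparse matrix–vector products and has an error $O(N^{-2k})$.

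We count each line integral along a channel as one operation and assume that it is evaluated exactly. Up to logarithms, an accuracy $\varepsilon$ then costs

$$
O\big(\varepsilon^{-(4d+d'+2)/(2k)}\big)
$$

operations. The exponent can be made arbitrarily small. In the overdamped setting of Ref. [3], the total error is $O(\Delta_y^{2k})$, compared with $O(\Delta_t+\Delta_y^2)$ for the MNM.

These statements are asymptotic. Appendix A gives no useful bound on $|\Omega|$ or $N_0$, and the prefactors may grow rapidly with $k$. At second order, however, a very small set of shapes can suffice.

## VI. Example: driven inertial particle

Let $d'=0$, with constant scalar friction $\gamma$, constant $D=\gamma T$, and an arbitrary smooth periodic force $F(x,t)$. We use the linear shapes $\omega(u)=u\xi$ with $\xi\in\{-h,0,h\}^d$ and $h=\sqrt{6D}$. The transitions are

$$
v'=v+\epsilon\xi,\qquad x'=x+\tau\,\frac{v+v'}2,
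$$

on a lattice with $\Delta_v=\epsilon h$ and $\Delta_x=\epsilon^3h/2$.

### A. Dynamics

Let $p(\xi)$ be the product of the Gauss–Hermite weights $p(\pm h)=D/h^2$ and $p(0)=1-2D/h^2$. With $b=F-\gamma v$, we take

$$
R(c)=p(\xi)\exp\left[\mathcal A(c)-\frac\tau6\int\Big(\nabla_x\!\cdot F+\frac{\gamma^2d}2\Big)\mathrm dt\right],\qquad
\mathcal A=\int\left[\frac{b\circ\mathrm dv}{2D}+\Big(\frac{\gamma d}2-\frac{|b|^2}{4D}\Big)\mathrm dt\right],\tag{26}
$$

where $\mathcal A$ is the Onsager–Machlup weight relative to free diffusion of the velocity [23].

Reversal leaves $\xi$, $\mathrm dv$ and the second term in the exponent unchanged, and it replaces $b$ by $F+\gamma v$. Therefore

$$
\ln\frac{R(c)}{R^\star(c^\star)}=\frac1T\int v\cdot(F\,\mathrm dt-\mathrm dv)=S(c).
$$

The averaging step (13) is not needed. Equations (14) and (15), with $\eta=\tau^3$, define a chain to which Result 1 applies.

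### B. Moment generating and large deviation functions

Consider observables $A=\int[a_0(x,t)\,\mathrm dt+a_1(x,t)\cdot\mathrm dx]$. We show that the weights (26) satisfy Eq. (12) with $m=6$.

By Eq. (4), $L^A$ is the free generator $v\cdot\nabla_x+D\nabla_v^2$ tilted by $\mathcal A+A$. By Eq. (10), the exact propagator is thus the termwise average of the expansion of $e^{\mathcal A+A}\phi(z')$ over $\omega=B_D$. Write $B_D(u)=u\xi+\beta(u)$, with a Gaussian vector $\xi$ and an independent Brownian bridge $\beta$.

Modulo $\epsilon^6$, the bridge enters in two ways. It enters the exponent and the end point linearly, from order $\epsilon^3$ on. It also enters the exponent through the single quadratic term

$$
-\epsilon^4\int_0^1\left[\frac{\beta\cdot(\nabla_xF)\beta}{2D}+\frac{\gamma^2|\beta|^2}{4D}\right]\mathrm du .
$$

The first part of this term comes from integrating $\int F\circ\mathrm dv$ by parts.

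The linear terms average to zero, and products of two $\beta$-dependent terms are $O(\epsilon^6)$. Since $\langle\int_0^1\beta_i\beta_j\,\mathrm du\rangle=D\delta_{ij}/3$, the quadratic term averages to the correction in Eq. (26), up to $O(\epsilon^6)$. What remains is a polynomial of degree at most five in $\xi$, which the weights $p$ integrate exactly. This proves Eq. (12).

To fit the lattice into the periodic box, $h$ may be increased by $O(\epsilon^3)$. This alters only the fourth moments of $\xi$ in the argument and contributes $O(\epsilon^7)$.

Adding the change of a state function to $A$ conjugates both sides of Eq. (12) in the same way. Work and heat are therefore covered as well.

Finally, we freeze $F$, $a_0$ and $a_1$ at the midpoint of each step, in the spirit of the piecewise constant protocols of Ref. [3]. This changes the one-step propagator by $O(\tau^3)$, so Eq. (12) still holds with $m=6$. Now $S_\theta=0$ in every step. The proofs in Sec. IV need only $m\ge2k+2$; the two further orders in Sec. III served only to bound $S_\theta$. Hence Results 2 and 3 hold with $k=2$ for the admissible observables of this class.

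In one dimension, the resulting solver has three transitions and one flip per site. It is of second order, and all its heat and work are exactly those of the piecewise constant protocol.

## VII. Conclusion and outlook

We have shown that exact thermodynamic consistency of a finite Markov chain is compatible with inertia and with any order of accuracy. This resolves the underdamped problem raised in Ref. [3] for smooth periodic systems. It also raises the order attainable for driven overdamped systems, including those with position-dependent, non-diagonal diffusion tensors.

Two limitations remain. First, when the protocol varies within a step, the flip entropy is defined by Eq. (15) rather than by a path integral. It is of order $\tau$ up to logarithms, and it affects a fraction $O(\tau^k)$ of the trajectories. It vanishes for static forces at every order, and for the driven scheme of Sec. VI. Second, we have not treated reflecting or absorbing walls in position space, where the shapes would have to be adapted. Finding small explicit sets of shapes for $k\ge3$ is the main task for practical applications.

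## Appendix A: Existence of the shapes and weights

Let $I(\omega)$ be the vector of all $I_{\mathbf i}(\omega)$ with $\|\mathbf i\|<m$, and truncate $\mu^{(j)}$ in the same way. Let $\mathcal H$ be the linear span of $I(\omega)$ over all piecewise linear curves starting at zero.

We use the following standard fact [24]. The iterated Stratonovich integrals of a continuous semimartingale are the limits in probability of those of its piecewise linear interpolations. In particular, they lie in $\mathcal H$ almost surely.

*Step 1: all $\mu^{(j)}$ lie in $\mathcal H$.* For the diffusion (1), put $\omega^\epsilon(u)=[q(t+\tau u)-q(t)]/\epsilon$. Then $\langle I(\omega^\epsilon)\rangle\in\mathcal H$ for every $\epsilon$.

Let $\Sigma=\sum J_{\mathbf i}e_{\mathbf i}$ collect the iterated integrals $J_{\mathbf i}$ of $(t,q)$. It obeys $\mathrm d\Sigma=\Sigma\,(e_0\,\mathrm dt+e\circ\mathrm dq)$. By Itô's formula, the drift of $\Sigma\,h(z,t)$ is $\Sigma\,\hat Lh$. All moments are finite, because the coefficients grow at most linearly. Iterating Dynkin's formula shows that $\sum_j\epsilon^j\mu^{(j)}$ is the asymptotic expansion of $\langle I(\omega^\epsilon)\rangle$. Its coefficients therefore lie in $\mathcal H$.

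*Step 2: if $0\ne\ell\in\mathcal H$ and $\ell\cdot\mu^{(0)}(D)\ge0$, then $\ell\cdot I(\omega)>0$ for some piecewise linear $\omega$.* Suppose not. By approximation, $\ell\cdot I(B_D)\le0$ almost surely. Its mean is non-negative, so it vanishes almost surely. By the Cameron–Martin theorem, $\ell\cdot I(B_D+r\omega)=0$ almost surely, for each $r\in\mathbb R$ and each piecewise linear $\omega$.

Split $\ell=\sum_p\ell_p$ according to the number $p$ of nonzero letters in the words. Take the largest $p$ for which $\ell_p$ does not annihilate $\mathcal H$. The higher components vanish on $I(B_D+r\omega)$. The remaining expression is a polynomial in $r$ whose coefficient of $r^p$ is $\ell_p\cdot I(\omega)$. This coefficient must vanish for all $\omega$, which is a contradiction.

*Step 3: finitely many lattice shapes suffice.* The pairs $(D,\ell)$ with $D_-\le D\le D_+$, $|\ell|=1$ and $\ell\cdot\mu^{(0)}(D)\ge0$ form a compact set. By Step 2, there is a finite family of curves for which $\max_\omega\ell\cdot I(\omega)$ has a positive lower bound on this set.

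The bound survives the addition of $\xi_1u+\xi_2\min(u,1-u)$ to each curve, if $\xi_1$ and $\xi_2$ are small. For any sufficiently large $N_0$, such additions put $\omega(1)$ and $\int_0^1\omega_v$ on the required lattice. We define $\Omega$ to consist of the resulting shapes and their reverses. The vectors $I(\omega)$, $\omega\in\Omega$, span $\mathcal H$, because the bound applies to one of $\pm\ell$ for every unit vector $\ell\in\mathcal H$.

*Step 4: the weights.* As in the maximum-entropy method, consider the function

$$
\Phi(\ell)=\sum_{\omega\in\Omega}e^{\ell\cdot I(\omega)}-\ell\cdot\mu^{(0)}(D),\qquad\ell\in\mathcal H .
$$

Its Hessian is positive definite. It tends to $+\infty$ along every ray: through the linear term if $\ell\cdot\mu^{(0)}<0$, and through an exponential otherwise. It therefore has a unique minimizer $\ell(D)$, which is smooth by the implicit function theorem.

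The weights $g^{(0)}_\omega=e^{\ell(D)\cdot I(\omega)}$ solve Eq. (11) for $j=0$. They have a positive lower bound by compactness. For $j\ge1$, apply the pseudoinverse of the constant matrix $[I_{\mathbf i}(\omega)]$ to $\mu^{(j)}$. This solves Eq. (11) by Step 1.

## Appendix B: Properties of the tilted propagator

*Backward equation.* Equation (19) and Itô's formula show that $e^{A-Ct}\Psi_t^p$ is a supermartingale. For $\phi\in\mathcal B$, this gives

$$
|\chi(z,t)|\le C\|\phi\|\,\Psi_t^{1/2},\qquad-1\le t\le1 .\tag{B1}
$$

The function $\chi$ is continuous and solves $(\partial_t+L^A)\chi=0$ in the sense of distributions. By Eq. (B1) and density, it suffices to check this for smooth, compactly supported $\phi$.

Multiply $L^A$ by the square of a smooth cutoff that equals one for $|v|\le r$. The coefficients are then smooth and bounded, so the corresponding Feynman–Kac averages are classical solutions. The modified and original processes agree until $|v|$ reaches $r$, an event whose probability vanishes locally uniformly as $r\to\infty$. The second moments of $e^A$ are locally bounded, uniformly in $r$, because $L^{2A}\Psi_1\le C\Psi_1$. The modified solutions thus converge to $\chi$ locally uniformly.

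*Derivatives.* Around a point $(z_0,t_0)$, put $r=1/(1+|v_0|)$ and rescale:

$$
t=t_0+r^2\tilde t,\qquad q=q_0+r\tilde q,\qquad x=x_0+r^2\tilde t\,v_0+r^3\tilde x .
$$

The operator $r^2(\partial_t+L^A)$ becomes

$$
\mathcal P=\partial_{\tilde t}+\tilde v\cdot\nabla_{\tilde x}+\nabla_{\tilde q}\cdot D\nabla_{\tilde q}+\tilde b\cdot\nabla_{\tilde q}+\tilde c .
$$

On the unit cube $Q_1$, all derivatives of its coefficients are bounded uniformly in $(z_0,t_0)$. The function $\Psi_t(v)$ varies there by a bounded factor. The bracket condition holds uniformly, since $[\partial_{\tilde v_i},\tilde v\cdot\nabla_{\tilde x}]=\partial_{\tilde x_i}$.

We use Hörmander's interior estimate [25], combined with Sobolev embedding. For every $j$ there is $j'$ such that any continuous $w$ with $\mathcal Pw\in C^{j'}$ obeys

$$
\|w\|_{C^j(Q_{1/2})}\le C\big(\|w\|_{C^0(Q_1)}+\|\mathcal Pw\|_{C^{j'}(Q_1)}\big).\tag{B2}
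$$

The constant depends only on $j$, the dimension, $D_-$, and bounds on finitely many derivatives of the coefficients.

Undoing the scaling costs powers of $1+|v_0|$. Equations (B1) and (B2) therefore give Eq. (23) whenever the cube lies at times $t\le1$. In particular, Eq. (23) holds at $t=0$ for all $\phi\in\mathcal B$, with constants proportional to $\|\phi\|$.

For cubes that reach beyond $t=1$, let $\phi$ be a test function. Put $\chi_J=\sum_{i\le J}(t-1)^i\phi_i$ with $\phi_0=\phi$. Choose the $\phi_i$ recursively so that $(\partial_t+L^A)\chi_J$ vanishes to order $J$ at $t=1$. All their derivatives are bounded by polynomials times $\Psi_1^{1/2}$.

Extend $w=\chi-\chi_J$ by zero to $t>1$. Then $w$ is continuous, and $\mathcal Pw$ equals $-\mathcal P\chi_J$ extended by zero, which is of class $C^{J-1}$. Applying Eq. (B2) with $J>j'$ completes the proof of Eq. (23).

*Principal eigenfunction.* The operator $M\phi=\chi(\cdot,0)$ is positive. It is compact on $\mathcal B$ by Eq. (23) at $t=0$, the decay of $\Psi_0/\Psi_1$, and the Arzelà–Ascoli theorem. The same bounds show that its range consists of test functions.

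Any two states can be joined in unit time by a smooth path with $\dot x=v$. Since $D$ is positive definite, the support theorem [26] shows that the diffusion reaches every open set with positive probability. Hence $M\phi>0$ everywhere whenever $0\le\phi\not\equiv0$.

For a compactly supported function of this kind, $M\phi\ge c\phi$ with $c>0$. The spectral radius $\alpha$ is thus at least $c$. The Krein–Rutman theorem [27] states that a compact positive operator on $\mathcal B$ with positive spectral radius has a non-negative eigenfunction for that value. This eigenfunction $\psi=M\psi/\alpha$ is a strictly positive test function.

Finally, all upper bounds above are uniform for $s$ in a compact admissible interval. By dominated convergence and compactness, $M\phi$ is continuous in $s$, so $c$ can be chosen independently of $s$. The normalized eigenfunctions then form a relatively compact family in $\mathcal B$. Each limit point is a normalized, non-negative eigenfunction with eigenvalue at least $c$, and is therefore strictly positive. This gives lower bounds for $\psi$ on compact sets that are uniform in $s$, as required in Eq. (25).

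## References

[1] H. Risken, *The Fokker–Planck Equation* (Springer, 1996).

[2] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[3] V. Holubec, K. Kroy, and S. Steffenoni, Phys. Rev. E **99**, 032117 (2019); arXiv:1804.01285.

[4] J. S. Chang and G. Cooper, J. Comput. Phys. **6**, 1 (1970).

[5] H. Wang, C. S. Peskin, and T. C. Elston, J. Theor. Biol. **221**, 491 (2003).

[6] S. Chandran and Y. Wang, arXiv:2608.30121.

[7] C. Cancès, L. Monsaingeon, and A. Natale, arXiv:2410.03367.

[8] J. Hu and X. Zhang, arXiv:2103.16790; C. Liu, Y. Gao, and X. Zhang, arXiv:2210.16628.

[9] D. Moroni, B. Rotenberg, J.-P. Hansen, S. Succi, and S. Melchionna, Phys. Rev. E **73**, 066707 (2006); A. Blaustein and F. Filbet, Math. Comp. **93**, 163 (2024).

[10] D. A. Sivak, J. D. Chodera, and G. E. Crooks, Phys. Rev. X **3**, 011007 (2013).

[11] A. M. Horowitz, Phys. Lett. B **268**, 247 (1991); N. Bou-Rabee and E. Vanden-Eijnden, arXiv:0905.4218; T. Lelièvre, M. Rousset, and G. Stoltz, arXiv:1006.4914.

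[12] T. Lyons and N. Victoir, Proc. R. Soc. A **460**, 169 (2004); S. Kusuoka, Adv. Math. Econ. **6**, 69 (2004).

[13] C. Predescu, Phys. Rev. E **69**, 056701 (2004).

[14] F. Cosentino, H. Oberhauser, and A. Abate, arXiv:2111.03497.

[15] G. Ferré and G. Stoltz, arXiv:1712.04013.

[16] R. Chetrite and K. Gawędzki, Commun. Math. Phys. **282**, 469 (2008).

[17] T. Lyons and H. Ni, Ann. Probab. **43**, 2729 (2015).

[18] J. A. Fill, Ann. Appl. Probab. **1**, 62 (1991).

[19] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997); G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[20] R. van Zon and E. G. D. Cohen, Phys. Rev. Lett. **91**, 110601 (2003).

[21] D. Talay and L. Tubaro, Stoch. Anal. Appl. **8**, 483 (1990).

[22] H. Touchette, Phys. Rep. **478**, 1 (2009).

[23] S. Machlup and L. Onsager, Phys. Rev. **91**, 1512 (1953).

[24] P. K. Friz and N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths* (Cambridge University Press, 2010), Chap. 14.

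[25] L. Hörmander, Acta Math. **119**, 147 (1967); J. J. Kohn, Proc. Symp. Pure Math. **23**, 61 (1973).

[26] D. W. Stroock and S. R. S. Varadhan, in *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. 3 (1972), p. 333.

[27] M. G. Krein and M. A. Rutman, Usp. Mat. Nauk **3**(1), 3 (1948).
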